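\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Efficiency of Fourier methods for dense spatial point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much of the Fisher information in a dense spatial point pattern is carried by its spectrum. The pattern is an unlabelled superposition of $m$ independent copies of a stationary process, observed in a window $D$. For Neyman--Scott and Hawkes processes this is the usual model with the parent intensity multiplied by $m$. We show that, up to edge effects, the exact score differs from the Whittle score by $O(|D|/m)$ in mean square, and that this order is sharp. When $m$ and $D$ grow, at arbitrary relative rates and in any dimension, the exact likelihood is therefore locally asymptotically normal with Whittle's information matrix, and the debiased Whittle estimator is efficient among all estimators. We verify our conditions for Neyman--Scott, Hawkes and log-Gaussian Cox processes, and for determinantal processes of Mat\'ern type. For the cluster and determinantal models we also show that polynomials of degree $k$ in the Fourier transform miss at most $O(|D|m^{1-k})$ of the information.

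\vspace{0.5em}
\noindent{\it Keywords and phrases:} Bartlett's spectrum, Fisher information, higher-order spectra, local asymptotic normality, superposition, Whittle likelihood.
\end{abstract}

\section{Introduction}

Many point patterns are made of numerous overlapping components that cannot be told apart. Examples are the offspring of neighbouring trees, aftershock sequences, and pooled neural recordings (Cox and Smith, 1954). The likelihood of such a pattern involves a sum over all assignments of points to components and is rarely available. Models are instead fitted through their first- and second-order structure.

In the frequency domain, this approach goes back to Bartlett (1964). Yang and Guan (2024) proved a central limit theorem for the integrated periodogram of a spatial point process. From it they obtained the asymptotic normality, in dimension at most three, of an estimator based on the likelihood of Whittle (1953). Related results for Hawkes processes are due to Cheysson and Lang (2022) and Tang et al.\ (2026). These works give the variance of the Whittle estimator, but not its distance from the smallest possible variance.

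For Gaussian time series, the main justification of Whittle's likelihood is that it loses no information asymptotically (Dzhaparidze, 1986). We know of no counterpart for spatial point processes. Guan et al.\ (2015) and Deng et al.\ (2017) establish optimality within classes of first- and second-order estimating functions. The likelihood theory of temporal Hawkes processes (Ogata, 1978; Duverger and Rousseau, 2026) uses an explicit conditional intensity, which spatial cluster processes lack. Houssineau et al.\ (2018) study the loss of Fisher information under thinning and superposition in tracking models.

In this article we prove such a counterpart for a superposition of $m$ independent copies of a process. Section \ref{sec:setting} describes the setting. In Section \ref{sec:score} we show that the Fisher information per unit volume is within $O(1/m)$ of Whittle's spectral integral. This holds for each fixed large $m$ as the window grows, which is the usual increasing-domain framework. In Section \ref{sec:eff} we let $m$ grow too, however slowly, and obtain full efficiency. Section \ref{sec:poly} locates the remaining information in the higher-order spectra. Section \ref{sec:ex} treats the four classes of models considered by Yang and Guan (2024) and shows that the order $1/m$ cannot be improved.

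The central limit theorem for superpositions does not yield these results. It gives a lower bound on the Fisher information, whereas we need an upper bound. That bound must account for the exact positions of all the points, and its error must be proportional to the volume of the window. We obtain it by duality. We expand the effect of a parameter change on one copy in terms of add-one-point differences of an arbitrary statistic. We then show that averaging over the other copies reduces a difference of order $k$ by the factor $m^{-k/2}$, whatever the window.

The method is related to the Fisher information central limit theorem for location families (Johnson and Barron, 2004) and its treatment by maximal correlation (Johnson, 2020). Our expansions are point process versions of Stein kernels (Courtade et al., 2019) and their higher-order analogues (Fathi, 2021). Nourdin et al.\ (2014) combine scores and Stein kernels of independent summands. Those works concern the location score or Gaussian approximation in $\R^d$, while we treat general parameters in an infinite-dimensional sample space. All proofs are in the Appendix.

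\section{Spectra and scores of superposed point processes}\label{sec:setting}

\subsection{Preliminaries}

Let $X$ be a simple stationary point process on $\R^d$, regarded as a counting measure. Its law depends on $\theta=(\theta_0,\dots,\theta_p)=(\lambda,\vartheta)$, which ranges over a compact rectangle $\Theta\subset(0,\infty)\times\R^p$. Here $\lambda$ is the intensity, and we write $\partial_j=\partial/\partial\theta_j$. Let $\gamma_k$ be the factorial cumulant densities, so that $\gamma_1=\lambda$ and $\gamma_2(x,y)=\gamma_2(x-y)$. Put $\hat g(\omega)=\int g(x)e^{-ix^\top\omega}dx$, with inverse transform $a\mapsto\check a$. Bartlett's spectral density is $(2\pi)^{-d}\lambda S_\theta$, where
\[
S_\theta=1+\lambda^{-1}\hat\gamma_2 .
\]
We observe
\[
Y=X_1+\dots+X_m
\]
in a rectangle $D$, where the $X_i$ are independent copies of $X$. The process $Y$ has intensity $m\lambda$ and the same normalized spectrum $S_\theta$. We write $D\uparrow\R^d$ when the shortest side of $D$ tends to infinity.

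A \emph{test function} is a bounded measurable function $F$ of a finite counting measure on $D$; points outside $D$ are ignored. Let
\[
\Delta_xF(\xi)=F(\xi+\delta_x)-F(\xi),
\]
and let $\Delta^kF(\xi)$ be the function $(x_1,\dots,x_k)\mapsto\Delta_{x_1}\cdots\Delta_{x_k}F(\xi)$. We use $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for $L^2(D^k)$, and set $\|\Delta^kF\|_Z^2=\E\|\Delta^kF(Z)\|^2$ for a point process $Z$. Constants denoted by $C$, and those implicit in $O(\cdot)$, do not depend on $m$, $D$, $\theta$ or $F$.

For a bounded even real function $a$, let $T(a)$ be the Fourier multiplier $a$ compressed to $L^2(D)$. The covariance operator of $X$ on $D$ is $\Sigma=\lambda T(S_\theta)$. We identify Hilbert--Schmidt operators with their kernels. In particular, $T(a)$ is identified with $\check a(x-y)$ when $a\in L^2$.

The centred (Appell) polynomials $A_r^Z(\phi)$ of a point process $Z$ are linear in the symmetric kernel $\phi$ on $D^r$. They are defined by the formal identity
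\begin{equation}\label{eq:appell}
\sum_{r\ge0}\frac{t^r}{r!}A^Z_r(g^{\otimes r})=\frac{\prod_{x\in Z}\{1+tg(x)\}}{\E\prod_{x\in Z}\{1+tg(x)\}} .
\end{equation}
For $r\ge1$ they have mean zero and satisfy $\Delta_xA_r^Z(\phi)=rA^Z_{r-1}(\phi(x,\cdot))$. With $\bar Z=Z-\E Z$, we have $A_1^Z(\phi)=\int\phi\,d\bar Z$, and $A_2^Z(\phi)$ is $\iint_{x\ne y}\phi\,d\bar Z\,d\bar Z$ minus its mean. Define the symmetric kernel $M_rF$ by
\[
\ip{M_rF}{\phi}=\E[A_r^X(\phi)F(X)].
\]

\subsection{The exact score and the Whittle score}

The \emph{exact score} $\ell=(\ell_0,\dots,\ell_p)$ is the square integrable function of $Y|_D$ such that $\E[\ell_jF(Y)]=\partial_j\E F(Y)$ for all test functions. It is the gradient of the log-likelihood whenever the likelihood is differentiable in $L^1$.

The \emph{Whittle score} $W=(W_0,\dots,W_p)$ is given by
\[
W_0=\frac{\bar Y(D)}{\lambda S_\theta(0)},\qquad
W_j=\frac{A_2^Y(T(b_j))}{2m\lambda},\quad b_j=\frac{\partial_jS_\theta}{S_\theta^2},\quad 1\le j\le p .
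\]
Thus $W_j$ is a centred integrated periodogram with weight $b_j$, from which the terms pairing a point with itself have been removed. Whittle's information matrix is
\[
\Gamma=\frac1{2(2\pi)^d}\int_{\R^d}(\nabla_\vartheta\log S_\theta)(\nabla_\vartheta\log S_\theta)^\top d\omega .
\]

To define the estimator, let $N=Y(D)$ and $w_D(u)=|D\cap(D+u)|/|D|$, and put
\[
\widehat I(\omega)=\frac1N\Big|\int_De^{-ix^\top\omega}\Big\{Y(dx)-\frac N{|D|}dx\Big\}\Big|^2,\qquad
\bar S_\theta=1+\lambda^{-1}\widehat{\gamma_2w_D}.
\]
The function $\bar S_\theta$ is the convolution of $S_\theta$ with the Fej\'er kernel of $D$. For a bounded symmetric set $B\subset\R^d$, the Whittle likelihood, debiased as in Sykulski et al.\ (2019) and Guillaumin et al.\ (2022), is
\begin{equation}\label{eq:L}
L(\theta)=(2\pi)^{-d}\int_B\Big\{\frac{\widehat I(\omega)}{\bar S_\theta(\omega)}+\log\bar S_\theta(\omega)\Big\}d\omega .
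\end{equation}
The Whittle estimator $\widehat\theta=(\widehat\lambda,\widehat\vartheta)$ consists of $\widehat\lambda=N/(m|D|)$, truncated to the range of $\lambda$, and a minimizer $\widehat\vartheta$ of $L(\widehat\lambda,\cdot)$. If $S_\theta$ does not involve $\lambda$, then $\widehat\vartheta$ can be computed without knowing $m$.

\section{Asymptotic properties of the exact likelihood}

\subsection{Approximation of the score}\label{sec:score}

Our assumptions concern the base process $X$ and do not involve $m$. The first two are of the usual kind in spectral analysis.

\begin{assumption}\label{a:spec}
The map $\theta\mapsto S_\theta-1$ is $C^\infty$ into $L^2\cap L^\infty$, and $\inf_{\theta,\omega}S_\theta(\omega)>0$.
\end{assumption}

\begin{assumption}\label{a:cum}
Each moment of $X([0,1]^d)$ is bounded on $\Theta$, and so is $\int|\gamma_2(u)|du$. For $k\in\{2,3,4\}$,
\[
\sup_{\theta,x_1,x_2}\int|\gamma_k(x_1,\dots,x_k)|\,dx_3\cdots dx_k<\infty ,
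\]
with no integration when $k=2$.
\end{assumption}

The next assumption says that the Fisher information about a small amount of added Poisson noise is finite. It excludes, for example, processes whose points come in pairs at an exact distance.

\begin{assumption}\label{a:ins}
There is $m_0\ge1$ such that $Z=X_1+\dots+X_{m_0}$ satisfies $\|\E\Delta F(Z)\|\le C\,\sd F(Z)$ for all test functions.
\end{assumption}

The last one bounds the remainders in two Taylor expansions.

\begin{assumption}\label{a:tay}
For every test function, $\theta\mapsto\E F(X)$ is differentiable, and for $0\le j\le p$,
\begin{gather}
\|M_1F-\Sigma\,\E\Delta F(X)\|\le C\|\Delta^2F\|_X,\label{eq:T1}\\
\Big|\partial_j\E F(X)-\sum_{i=1}^2\frac{\ip{\partial_j\gamma_i}{\E\Delta^iF(X)}}{i!}\Big|\le C|D|^{1/2}\|\Delta^3F\|_X.\label{eq:T2}
\end{gather}
\end{assumption}

Both left sides vanish for a Poisson process. Lemma \ref{lem:poin} shows that the assumption holds for any family whose own Fisher information is $O(|D|)$ and which satisfies the Poincar\'e inequality
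\begin{equation}\label{eq:poin}
\var F(X)\le C\|\Delta F\|_X^2 .
\end{equation}
For cluster and Cox processes we verify it directly.

\begin{theorem}[Approximation of the exact score]\label{thm:score}
Suppose that Assumptions \ref{a:spec}--\ref{a:tay} hold. There are $m_1$ and a function $\varepsilon(D)$, tending to zero as $D\uparrow\R^d$, such that for all $m\ge m_1$, $D$ and $\theta$ the exact score exists and
\begin{equation}\label{eq:main}
\frac{\E(\ell_0-W_0)^2}{m|D|}+\sum_{j=1}^p\frac{\E(\ell_j-W_j)^2}{|D|}\le\frac Cm+\varepsilon(D).
\end{equation}
Moreover, for $1\le i,j\le p$, each of $\E[\ell_i\ell_j]/|D|$, $\E[\ell_iW_j]/|D|$ and $\E[W_iW_j]/|D|$ is within $C/m+\varepsilon(D)$ of $\Gamma_{ij}$.
\end{theorem}
\begin{proof}See Appendix \ref{app:score}.\end{proof}

Suppose that $\Gamma$ is invertible, $m$ is large but fixed, and $D\uparrow\R^d$. The theorem shows that the Godambe information of the Whittle score for $\vartheta$ is then a fraction $1-O(1/m)$ of the Fisher information.

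\subsection{Efficiency of the Whittle estimator}\label{sec:eff}

Now let $m=m_n\to\infty$ and $D=D_n\uparrow\R^d$, and let $B=B_n$ in \eqref{eq:L} increase to $\R^d$. No relation between the three sequences is required. Write $P_{n,\theta}$ for the law of the observed pattern, and set
\[
H_n=|D_n|^{-1/2}\,\mathrm{diag}(m_n^{-1/2},1,\dots,1),\qquad
\mathcal I=\mathrm{diag}\big(\{\lambda S_\theta(0)\}^{-1},\Gamma\big).
\]

\begin{theorem}[Local asymptotic normality and efficiency]\label{thm:lan}
Suppose that Assumptions \ref{a:spec}--\ref{a:tay} hold and that $\theta$ is interior to $\Theta$. Under $P_{n,\theta}$ the following hold.
\begin{itemize}
\item[(i)] $H_nW$ converges in law to $\mathcal N(0,\mathcal I)$, and for every $h_n\to h\in\R^{p+1}$,
\[
\log\frac{dP_{n,\theta+H_nh_n}}{dP_{n,\theta}}=h^\top H_nW-\tfrac12h^\top\mathcal Ih+o_P(1).
\]
\item[(ii)] If $\Gamma$ is invertible and $S_{(\lambda,\vartheta')}\ne S_\theta$ for $\vartheta'\ne\vartheta$, then
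\[
H_n^{-1}(\widehat\theta-\theta)=\mathcal I^{-1}H_nW+o_P(1).
\]
In particular, $|D_n|^{1/2}(\widehat\vartheta-\vartheta)$ converges in law to $\mathcal N(0,\Gamma^{-1})$.
\end{itemize}
\end{theorem}
\begin{proof}See Appendices \ref{app:lan} and \ref{app:est}.\end{proof}

By the H\'ajek--Le Cam theory (van der Vaart and Wellner, 1996, Section 3.11), $\widehat\theta$ is best regular, and it is locally asymptotically minimax for bounded bowl-shaped losses. The comparison is with all estimators based on the complete pattern, including those that use the exact likelihood.

\subsection{Information in the higher-order spectra}\label{sec:poly}

Let $\mathcal P_k$ be the closed linear span in $L^2$ of the statistics $A_r^Y(\phi)$ with $r\le k$ and $\phi$ bounded. Equivalently, it is the closure of the real polynomials of degree at most $k$ in the Fourier transforms $\int_De^{-ix^\top\omega}Y(dx)$. To approximate the score from $\mathcal P_k$ we need expansions of order $k$.

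\begin{assumption}\label{a:high}
Let $k\ge2$ be fixed. There is $k'>k$ such that, with
\[
\tn{F}_s=\sum_{i=s}^k\|\E\Delta^iF(X)\|+\sum_{i=k+1}^{k'}\|\Delta^iF\|_X,
\]
all test functions satisfy, for $0\le j\le p$ and $1\le r\le k$,
\[
|D|^{-1/2}|\partial_j\E F(X)|+\|M_rF\|\le C\tn{F}_1,\qquad
\|M_1F-\Sigma\,\E\Delta F(X)\|\le C\tn{F}_2 .
\]
\end{assumption}

\begin{theorem}[Approximation by higher-order spectra]\label{thm:poly}
Suppose that Assumptions \ref{a:spec}--\ref{a:high} hold. There is a threshold, depending only on $k$ and the model, such that for all $m$ above it and all $D$ and $\theta$,
\[
\inf_{Q\in\mathcal P_k}\E(\ell_j-Q)^2\le C_k|D|\,m^{1-k},\qquad 0\le j\le p .
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:poly}.\end{proof}

\section{Examples}\label{sec:ex}

In this section, smooth means $C^\infty$, and all bounds are uniform on $\Theta$.

\subsection{Examples I and II: Neyman--Scott and Hawkes processes}

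Parents form a Poisson process of intensity $\kappa>0$. Each has a Poisson number of children, with mean $\alpha>0$, displaced independently with density $q$. The Neyman--Scott process consists of the children. In the Hawkes process on $\R^d$, where $\alpha<1$, every child reproduces in the same way and all generations, including the parents, are observed. The intensities are $\kappa\alpha$ and $\kappa/(1-\alpha)$, and the spectra are
\[
S_\theta=1+\alpha|\hat q|^2\qquad\text{and}\qquad S_\theta=|1-\alpha\hat q|^{-2}.
\]
We assume that $\kappa$ and $\alpha$ are smooth in $\theta$, that $q$ is bounded, that $\theta\mapsto q$ is smooth into $L^1\cap L^2$, and that $\theta\mapsto\sqrt q$ is $C^1$ into $L^2$. This includes the Thomas process and the Hawkes process with exponential kernel. In both examples, $Y$ is the same model with parent intensity $m\kappa$.

\subsection{Example III: Log-Gaussian Cox processes}

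The random intensity is $\Lambda=\lambda\exp\{\Psi-R(0)/2\}$, where $\Psi$ is a centred stationary Gaussian field with continuous covariance $R$. We assume that $\theta\mapsto R$ is smooth into $L^1\cap L^\infty$. Here $\gamma_2=\lambda^2(e^R-1)$ and $S_\theta\ge1$.

\subsection{Example IV: Determinantal point processes}

The kernel is $K(x-y)$, where $K$ is real, even, continuous and integrable. We assume that $\theta\mapsto\hat K$ is smooth into $L^1\cap L^\infty$ and that, for some $c_0,a_0>0$,
\begin{equation}\label{eq:dpp}
c_0(1+|\omega|)^{-a_0}\le\hat K(\omega)\le1-c_0,\qquad|\partial_j\hat K|\le C\hat K .
\end{equation}
This includes Whittle--Mat\'ern kernels of fixed smoothness (Lavancier et al., 2015) in the interior of their existence region. Here $S_\theta=1-\lambda^{-1}(2\pi)^{-d}\hat K*\hat K\ge c_0$.

\subsection{Results for the examples}

\begin{theorem}\label{thm:ex}
Examples I--IV satisfy Assumptions \ref{a:spec}--\ref{a:tay}. Examples I, II and IV also satisfy Assumption \ref{a:high} for every $k$.
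\end{theorem}
\begin{proof}See Appendix \ref{app:ex}.\end{proof}

For instance, take the planar Thomas process with $\theta=(\lambda,\alpha,\sigma^2)$, so that $S_\theta=1+\alpha e^{-\sigma^2|\omega|^2}$. As the parent intensity and the window grow, the exact Fisher information per unit area for the mean cluster size tends to
\[
\Gamma_{11}=\frac1{8\pi\sigma^2\alpha^2}\Big\{\log(1+\alpha)-\frac\alpha{1+\alpha}\Big\}.
\]
The next theorem shows that the order $1/m$ in \eqref{eq:main} is attained in this model.

\begin{theorem}[Sharpness]\label{thm:sharp}
In Example I, let $\theta_1=\alpha$ and suppose that $q$ does not depend on $\alpha$. For each $\theta$ there is $c_1>0$ such that, for all large $m$,
\[
\liminf_{D\uparrow\R^d}|D|^{-1}\E(\ell_1-W_1)^2\ge c_1/m .
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:sharp}.\end{proof}

\section{Concluding remarks and possible extensions}

For dense patterns, Whittle's likelihood is the local limit of the exact likelihood, as it is for Gaussian time series. At finite density it loses a fraction $O(1/m)$ of the information. In the cluster and determinantal models, each further order of spectra improves this bound by another factor $1/m$.

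We have not optimized the constants, which may be large when the clusters are large. The determinantal process with Gaussian kernel and the Mat\'ern cluster process with unknown radius fall outside our conditions. Our comparison of the two likelihoods is also local in $\theta$. A global comparison would decide whether, under misspecification, exact maximum likelihood for dense patterns selects the best spectral fit of Yang and Guan (2024). We leave this open.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Bartlett, M. S. (1964). The spectral analysis of two-dimensional point processes. \emph{Biometrika} 51.

Cheysson, F. and Lang, G. (2022). Spectral estimation of Hawkes processes from count data. \emph{Ann. Statist.} 50.

Courtade, T. A., Fathi, M. and Pananjady, A. (2019). Existence of Stein kernels under a spectral gap, and discrepancy bounds. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55.

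Cox, D. R. and Smith, W. L. (1954). On the superposition of renewal processes. \emph{Biometrika} 41.

Deng, C., Guan, Y., Waagepetersen, R. and Zhang, J. (2017). Second-order quasi-likelihood for spatial point processes. \emph{Biometrics} 73.

Duverger, M. and Rousseau, J. (2026). The Bernstein--von Mises theorem and efficiency for semiparametric inference in multivariate Hawkes processes. arXiv:2603.23655.

Dzhaparidze, K. (1986). \emph{Parameter Estimation and Hypothesis Testing in Spectral Analysis of Stationary Time Series}. Springer.

Fathi, M. (2021). Higher-order Stein kernels for Gaussian approximation. \emph{Studia Math.} 256.

Guan, Y., Jalilian, A. and Waagepetersen, R. (2015). Quasi-likelihood for spatial point processes. \emph{J. R. Stat. Soc. B} 77.

Guillaumin, A. P., Sykulski, A. M., Olhede, S. C. and Simons, F. J. (2022). The debiased spatial Whittle likelihood. \emph{J. R. Stat. Soc. B} 84.

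Houssineau, J., Jasra, A. and Singh, S. S. (2018). On the loss of Fisher information in some multi-object tracking observation models. arXiv:1803.09496.

Johnson, O. (2020). Maximal correlation and the rate of Fisher information convergence in the central limit theorem. \emph{IEEE Trans. Inform. Theory} 66.

Johnson, O. and Barron, A. (2004). Fisher information inequalities and the central limit theorem. \emph{Probab. Theory Related Fields} 129.

Kahane, J.-P. (1985). Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9.

Kondratiev, Y., Kuna, T. and Ohlerich, N. (2013). Spectral gap for Glauber type dynamics for a special class of potentials. \emph{Electron. J. Probab.} 18.

Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.

Lavancier, F., M{\o}ller, J. and Rubak, E. (2015). Determinantal point process models and statistical inference. \emph{J. R. Stat. Soc. B} 77.

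Luczak, M. and Winkler, P. (2004). Building uniformly random subtrees. \emph{Random Structures Algorithms} 24.

Lyons, R., Peled, R. and Schramm, O. (2008). Growth of the number of spanning trees of the Erd\H{o}s--R\'enyi giant component. \emph{Combin. Probab. Comput.} 17.

Macchi, O. (1975). The coincidence approach to stochastic point processes. \emph{Adv. Appl. Probab.} 7.

Nourdin, I., Peccati, G. and Swan, Y. (2014). Integration by parts and representation of information functionals. \emph{Proc. IEEE ISIT}; arXiv:1312.5276.

Ogata, Y. (1978). The asymptotic behaviour of maximum likelihood estimators for stationary point processes. \emph{Ann. Inst. Statist. Math.} 30.

Sykulski, A. M., Olhede, S. C., Guillaumin, A. P., Lilly, J. M. and Early, J. J. (2019). The debiased Whittle likelihood. \emph{Biometrika} 106.

Tang, Y., Kresin, C., Baeumer, B. and Wang, T. (2026). Spectral analysis of multivariate stationary Hawkes processes. arXiv:2604.10376.

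van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Whittle, P. (1953). The analysis of multiple stationary time series. \emph{J. R. Stat. Soc. B} 15.

Yang, J. and Guan, Y. (2024). Fourier analysis of spatial point processes. arXiv:2401.06403.
\par\endgroup

\appendix

\section{Proof of Theorem \ref{thm:score}}\label{app:score}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:var}
For symmetric square integrable kernels, $\E A_1^Y(\phi)^2\le Cm\|\phi\|^2$, $\E A_2^X(\phi)^2\le C\|\phi\|^2$, and
\[
\E A_2^Y(\phi)^2=2m(m-1)\ip{\phi}{\Sigma\phi\Sigma}+m\,\E A_2^X(\phi)^2 .
\]
\end{lemma}
\begin{proof}
The first bound holds because $\Sigma$ is bounded. Expanding in cumulants,
\begin{align*}
\E A_2^X(\phi)^2={}&2\ip{\phi}{\Sigma\phi\Sigma}+2\int\phi^2\gamma_2+4\int\phi(x,y)\phi(x,z)\gamma_3(x,y,z)\\
&+\int\phi(x,y)\phi(z,w)\gamma_4(x,y,z,w).
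\end{align*}
The second bound follows from $2|ab|\le a^2+b^2$ and Assumption \ref{a:cum}. The identity follows from the orthogonal decomposition
\begin{equation}\label{eq:split}
A_2^Y(\phi)=\sum_iA_2^{X_i}(\phi)+\sum_{i\ne i'}\iint\phi\,d\bar X_i\,d\bar X_{i'} .
\end{equation}
\end{proof}

For a test function $F$ and $s\ge0$, let $G_s(\xi)=\E F(\xi+X_{s+1}+\dots+X_m)$. Note that $\E\Delta^kG_s(X_1+\dots+X_s)=\E\Delta^kF(Y)$.

\begin{lemma}[Smoothing]\label{lem:smooth}
For $k\ge1$ and $m\ge s+km_0$,
\[
\|\E\Delta^kF(Y)\|\le\|\Delta^kG_s\|_{X_1+\dots+X_s}\le C_{k,s}\,m^{-k/2}\,\sd F(Y).
\]
\end{lemma}
\begin{proof}
The first inequality is Jensen's. For the second, let $Z$ be a sum of $r\ge m_0$ copies and let $G$ be a test function. Choose $\lfloor r/m_0\rfloor$ disjoint blocks of $m_0$ copies. Apply Assumption \ref{a:ins} to the conditional expectation of $G(Z)$ given each block. Every application has left side $\|\E\Delta G(Z)\|$. By orthogonality, the variances of these conditional expectations sum to at most $\var G(Z)$. Hence
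\begin{equation}\label{eq:one}
\|\E\Delta G(Z)\|^2\le Cr^{-1}\E G(Z)^2 .
\end{equation}
Now divide $X_{s+1},\dots,X_m$ into $k$ groups of nearly equal size, with sums $Z_1,\dots,Z_k$. Put $U_i(\xi)=\E\Delta^iF(\xi+Z_1+\dots+Z_i)$. Apply \eqref{eq:one} to $U_{i-1}(\xi+\cdot)$ at fixed $x_1,\dots,x_{i-1}$, and integrate over these variables. This gives
\[
\|U_i(\xi)\|^2\le C_{k,s}m^{-1}\E\|U_{i-1}(\xi+Z_i)\|^2 .
\]
Since $U_0=F$ and $U_k=\Delta^kG_s$, the claim follows by centring $F$, iterating, and averaging over $\xi=X_1+\dots+X_s$.
\end{proof}

We shall use three further facts.

\emph{Tensorization.} After squaring, inequalities such as \eqref{eq:T1} compare sums of squared Hilbert norms of linear functions of $F$. By summing over coordinates, they extend to Hilbert-valued $F$. They can therefore be applied to $G_s(X_1+\dots+X_s)$ one copy at a time. Since $G_s$ depends only on the sum, the orders of the differences taken in different copies add.

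\emph{Edge effects.} For $a\in L^\infty$ and $b\in L^2\cap L^\infty$, the operator $T(ab)-T(a)T(b)$ factors through the map $L^2(D)\to L^2(D^c)$ with kernel $\check b(x-y)$. Therefore, in Hilbert--Schmidt norm,
\begin{equation}\label{eq:toep}
\|T(ab)-T(a)T(b)\|^2\le\|a\|_\infty^2|D|\int\check b^2(1-w_D)=o(|D|).
\end{equation}
Taking adjoints gives the same bound for $T(b)T(a)$. If also $a\in L^2$, then
\begin{equation}\label{eq:trace}
|D|^{-1}\ip{T(a)}{T(b)}=\int\check a\,\check b\,w_D\longrightarrow\ip{a}{b}_*:=(2\pi)^{-d}\int ab .
\end{equation}
These limits are uniform when the square integrable symbols range over compact subsets of $L^2$. Moreover, $|D|^{-1}\|T(S_\theta)1-S_\theta(0)\|^2$ is at most the integral of $\{S_\theta-S_\theta(0)\}^2$ against the Fej\'er kernel. This tends to zero uniformly in $\theta$, because the $S_\theta$ form a compact set of bounded continuous functions.

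\emph{Differentiation of polynomials.} Suppose that $Z$ is $X$ or $Y$ and has a score $s$ whose variance is bounded on $\Theta$. Let $Q$ be a fixed polynomial statistic with bounded kernels. Its truncations converge to it in $L^2$, uniformly in $\theta$, so $\E[s_jQ]=\partial_j\E Q$. In particular,
\begin{equation}\label{eq:diff}
\E[s_jA_r^Z(\phi)]=\ip{\partial_j\gamma_r^Z}{\phi},\qquad r=1,2,
\end{equation}
where $\gamma_r^X=\gamma_r$ and $\gamma_r^Y=m\gamma_r$. By Lemma \ref{lem:var}, this extends to $\phi\in L^2$.

\subsection{Proof of the score approximation}

Let $m\ge m_1=4m_0+2$. By Assumption \ref{a:spec}, $\Sigma^{-1}$ is uniformly bounded. For $j\ge1$, the operator $\partial_j\Sigma$ has kernel $\partial_j\gamma_2$, whose norm in $L^2(D^2)$ is $O(|D|^{1/2})$. Define
\[
Q_0=A_1^Y(\Sigma^{-1}1),\qquad Q_j=\frac{A_2^Y(\psi_j)}{2m},\quad\psi_j=\Sigma^{-1}(\partial_j\Sigma)\Sigma^{-1}.
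\]
Fix a test function $F$ and put $\sigma=\sd F(Y)$.

By \eqref{eq:T2}, the law of $X|_D$ is Lipschitz in $\theta$ in total variation. Hence the product rule applies to its $m$-fold convolution, and $\partial_j\E F(Y)=m\,\partial_j\E G_1(X)$ with $G_1$ held fixed. Now \eqref{eq:T2} and Lemma \ref{lem:smooth} give
\begin{equation}\label{eq:der}
\partial_j\E F(Y)=m\ip{\partial_j\lambda}{\E\Delta F(Y)}+\frac m2\ip{\partial_j\gamma_2}{\E\Delta^2F(Y)}+O\big(\sigma\sqrt{|D|/m}\big).
\end{equation}

For $j=0$, the second term in \eqref{eq:der} is $O(\sigma|D|^{1/2})$. By \eqref{eq:T1} and Lemma \ref{lem:smooth},
\[
\E[Q_0F(Y)]=m\ip{\Sigma^{-1}1}{M_1G_1}=m\ip{1}{\E\Delta F(Y)}+O(\sigma|D|^{1/2}).
\]
So $\partial_0\E F(Y)-\E[Q_0F(Y)]=O(\sigma|D|^{1/2})$.

For $j\ge1$, the first term in \eqref{eq:der} vanishes. The part of $Q_j$ coming from the first sum in \eqref{eq:split} has variance $O(|D|/m)$. Thus
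\[
\E[Q_jF(Y)]=\frac{m-1}2\ip{\psi_j}{(M_1\otimes M_1)G_2}+O\big(\sigma\sqrt{|D|/m}\big),
\]
where the two factors act on $X_1$ and $X_2$. Write each factor as $\Sigma\E\Delta+(M_1-\Sigma\E\Delta)$ and tensorize \eqref{eq:T1}. We obtain
\begin{align*}
\|(M_1\otimes M_1)G_2-\Sigma\{\E\Delta^2F(Y)\}\Sigma\|
&\le C\big(\|\Delta^3G_2\|_{X_1+X_2}+\|\Delta^4G_2\|_{X_1+X_2}\big)\\
&\le C\sigma m^{-3/2}.
\end{align*}
Since $\Sigma\psi_j\Sigma=\partial_j\gamma_2$ and $\ip{\partial_j\gamma_2}{\E\Delta^2F(Y)}=O(\sigma|D|^{1/2}/m)$, comparison with \eqref{eq:der} yields
\[
\partial_j\E F(Y)-\E[Q_jF(Y)]=O\big(\sigma\sqrt{|D|/m}\big).
\]

Test functions are dense in $L^2$. By the Riesz representation theorem, the exact score exists and
\[
\E(\ell_0-Q_0)^2\le C|D|,\qquad\E(\ell_j-Q_j)^2\le C|D|/m\quad(j\ge1).
\]
Finally, Lemma \ref{lem:var} and the boundedness of $\Sigma^{-1}$ give
\begin{align*}
\E(Q_0-W_0)^2&\le Cm\|T(S_\theta)1-S_\theta(0)\|^2,\\
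\E(Q_j-W_j)^2&\le C\|T(\partial_jS_\theta)-T(S_\theta)T(b_j)T(S_\theta)\|^2 .
\end{align*}
By the bounds on edge effects, both squared norms are $o(|D|)$ uniformly in $\theta$. They do not involve $m$. This proves \eqref{eq:main}.

\subsection{Proof of the information formula}

Let $i,j\ge1$. By \eqref{eq:diff} and \eqref{eq:trace},
\[
\E[\ell_iW_j]=\tfrac12\ip{T(\partial_iS_\theta)}{T(b_j)}=|D|\{\Gamma_{ij}+o(1)\}.
\]
Lemma \ref{lem:var}, \eqref{eq:toep} and \eqref{eq:trace} give $\E[W_iW_j]=|D|\{\Gamma_{ij}+O(1/m)+o(1)\}$. The $o(1)$ terms are uniform in $m$ and $\theta$. It remains to insert these and \eqref{eq:main} into
\[
\E[\ell_i\ell_j]=\E[\ell_iW_j]+\E[\ell_jW_i]-\E[W_iW_j]+\E[(\ell_i-W_i)(\ell_j-W_j)].
\]
This completes the proof.\hfill$\Box$

\section{Additional proofs of the main results}

\subsection{Proof of Theorem \ref{thm:lan}(i)}\label{app:lan}

We drop $n$ from $m_n$ and $D_n$. For $t\in[0,1]$, a subscript $t$ refers to the parameter $\theta+tH_nh_n$. Let $V_t=h_n^\top H_nW(\theta+tH_nh_n)$, $V=V_0$ and $v=h^\top\mathcal Ih$. We claim that, uniformly in $t$,
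\begin{equation}\label{eq:path}
\var_tV\le C,\qquad\var_t(V-V_t)\to0,\qquad\E_tV\to tv .
\end{equation}
For the coordinate $W_0$ this is immediate from Lemma \ref{lem:var}. For the others, put $\eta=\lambda_t-\lambda=O((m|D|)^{-1/2})$ and $\phi=T(b_j)$. Then
\[
A^Y_{2,0}(\phi)=A^Y_{2,t}(\phi)+2m\eta A^Y_{1,t}(\phi1)+m^2\eta^2\ip{1}{\phi1}+m\ip{\phi}{\gamma_{2,t}-\gamma_{2,0}} .
\]
Divide by $2m\lambda|D|^{1/2}$. By Lemma \ref{lem:var}, the first term is bounded in $L^2(P_t)$ and differs from $|D|^{-1/2}W_j(\theta+tH_nh_n)$ by $o(1)$ in that space. The next two terms are $O(|D|^{-1/2})$ in $L^2(P_t)$. By \eqref{eq:trace}, the last tends to $t\sum_{i\ge1}\Gamma_{ji}h_i$, where $h_i$ are the coordinates of $h$. This proves \eqref{eq:path}.

Theorem \ref{thm:score} and \eqref{eq:path} show that, uniformly in $t$ and $F$,
\[
\Big|\frac d{dt}\E_tF-\cov_t(V,F)\Big|\le o(1)\sup|F| .
\]
Fix $\tau>0$ and an event $E\subset\{|V|\le\tau\}$. The function $u(t)=\E_t[1_Ee^{-tV}]$ is Lipschitz, and the last display gives
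\[
u'(t)=-(\E_tV)u(t)+o(1)=-tv\,u(t)+o(1).
\]
Hence $u(1)=e^{-v/2}u(0)+o(1)$, uniformly in $E$. Multiplying the two measures by $e^V$, which is bounded on $\{|V|\le\tau\}$, we get
\begin{equation}\label{eq:tv}
\big\|1_{\{|V|\le\tau\}}(P_1-e^{V-v/2}P_0)\big\|_{\rm TV}\to0 .
\end{equation}
By \eqref{eq:path}, $V$ is tight under both $P_0$ and $P_1$. Tightness under $P_0$ turns \eqref{eq:tv} into the stated expansion.

The sequence $H_nW$ is also tight under $P_0$. Let $\zeta$ be a subsequential limit in law. Take total masses in \eqref{eq:tv} and let $\tau\to\infty$ through continuity points. Tightness under $P_1$ gives $\E\exp(h^\top\zeta-h^\top\mathcal Ih/2)=1$. This holds for every $h$, so $\zeta\sim\mathcal N(0,\mathcal I)$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:lan}(ii)}\label{app:est}

The expansion of $\widehat\lambda$ is exact with probability tending to one. Put $a_{\theta'}=1_B(1/\bar S_{\theta'}-1)$. Up to a term free of $\theta'$, we have $L(\theta')=\mathcal L_n(\theta')+Z_n(\theta')$, where
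\[
\mathcal L_n(\theta')=(2\pi)^{-d}\int_B\Big(\frac{\bar S_\theta}{\bar S_{\theta'}}-1-\log\frac{\bar S_\theta}{\bar S_{\theta'}}\Big),\qquad
Z_n(\theta')=\ip{a_{\theta'}}{\widehat I-\bar S_\theta}_* .
\]

Fej\'er smoothing preserves the lower bound on $S_{\theta'}$. The function $\bar S_{\theta'}-1$ and each of its $\theta'$-derivatives are bounded in $L^2\cap L^\infty$. They converge in $L^2$, uniformly on $\Theta$, to their unsmoothed versions. The same then holds for $a_{\theta'}$, with limit $1/S_{\theta'}-1$. Since $x-1-\log x$ vanishes to second order at $1$, the functions $\mathcal L_n$ converge in $C^2(\Theta)$. The limit, restricted to $\lambda'=\lambda$, has its unique minimum at $\vartheta$, with Hessian $2\Gamma$. Also $\nabla\mathcal L_n(\theta)=0$ for every $n$.

Let $\rho=N/(m\lambda|D|)=1+O_P((m|D|)^{-1/2})$ and $e=\bar Y(D)/|D|=O_P((m/|D|)^{1/2})$. For bounded even $a$ supported in $B$, expanding the square in $\widehat I$ gives
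\[
\rho\ip{a}{\widehat I-\bar S_\theta}_*=\frac{A_2^Y(T(a))}{m\lambda|D|}
+\frac{e^2\ip{1}{T(a)1}-2eA_1^Y(T(a)1)}{m\lambda|D|}-(\rho-1)\ip{a}{\bar S_\theta-1}_* .
\]
For $a$ bounded in $L^2\cap L^\infty$, Lemma \ref{lem:var} shows that the three terms are $O_P(|D|^{-1/2})$, $O_P(|D|^{-1})$ and $O_P((m|D|)^{-1/2})$. The second moment bounds for $A_1^Y$ and $A_2^Y$ hold for every derivative of $a_{\theta'}$. The Sobolev embedding on $\Theta$ therefore gives $\|Z_n\|_{C^2(\Theta)}=O_P(|D|^{-1/2})$. Since $\partial_ja_\theta\to-b_j$ in $L^2$, we also get
\[
\partial_jL(\theta)=-2W_j/|D|+o_P(|D|^{-1/2}),\qquad j\ge1 .
\]

Uniform convergence makes $\widehat\vartheta$ consistent. Hence $\nabla_\vartheta L(\widehat\theta)=0$ with probability tending to one. Expand this equation about $\theta$ and use $\widehat\lambda-\lambda=o_P(|D|^{-1/2})$. The result is
\[
\widehat\vartheta-\vartheta=|D|^{-1}\Gamma^{-1}(W_1,\dots,W_p)^\top+o_P(|D|^{-1/2}),
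\]
as required.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:poly}}\label{app:poly}

Constants here may depend on $k$. For a test function $F$, put
\[
t_i=\|\E\Delta^iF(Y)\|,\qquad t=t_1+\dots+t_k,\qquad\epsilon=m^{-(k+1)/2}\,\sd F(Y).
\]
Define $M_r^YF$ like $M_rF$, with $Y$ in place of $X$. The right side of \eqref{eq:appell} is multiplicative under independent superposition. Hence
\begin{equation}\label{eq:part}
M_r^YF=\sum_\pi m(m-1)\cdots(m-s+1)\,(M_{r_1}\otimes\dots\otimes M_{r_s})G_s ,
\end{equation}
where $\pi$ runs over the partitions of the $r$ variables and $r_1,\dots,r_s$ are the block sizes.

Tensorize Assumption \ref{a:high}. A resulting term of total order $i\le k$ equals $t_i$. A term of higher order is $O(\epsilon)$ by Lemma \ref{lem:smooth}. So for $r\le k$, each tensor product in \eqref{eq:part} has norm at most $C(t+\epsilon)$. Expanding each $M_1$ as $\Sigma\E\Delta+(M_1-\Sigma\E\Delta)$ also gives
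\[
\|M_1^{\otimes r}G_r-\Sigma^{\otimes r}\E\Delta^rF(Y)\|\le C(t_{r+1}+\dots+t_k+\epsilon).
\]
Isolate the partition into singletons in \eqref{eq:part} and invert $\Sigma^{\otimes r}$. This yields
\[
t_r\le C\big(\|M_r^YF\|+t_{r+1}+\dots+t_k+\epsilon+t/m\big).
\]
Use descending induction on $r$, and absorb the term $t/m$ for large $m$. We obtain $t\le C(\epsilon+\sum_{r\le k}\|M_r^YF\|)$.

Assumption \ref{a:high} applied to $G_1$ gives $|\E[\ell_jF]|\le Cm|D|^{1/2}(t+\epsilon)$. Therefore
\begin{equation}\label{eq:proj}
|\E[\ell_jF]|\le C|D|^{1/2}\Big(m^{(1-k)/2}\,\sd F(Y)+m\sum_{r\le k}\|M_r^YF\|\Big).
\end{equation}
For fixed $m$, \eqref{eq:part} and Lemma \ref{lem:smooth} show that $M_r^Y$ is bounded on $L^2$. So \eqref{eq:proj} extends to all square integrable $F$. Take $F$ to be $\ell_j$ minus its projection on $\mathcal P_k$. Then $M_r^YF=0$ for $r\le k$ and $\E[\ell_jF]=\var F$, which proves the theorem.\hfill$\Box$

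\subsection{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

We correlate $\ell_1-W_1$ with a cubic statistic. Let $\chi\ge0$ be continuous, compactly supported and not zero. Put $\chi_z=\chi(\cdot-z)$, $D^\circ=\{z:\operatorname{supp}\chi_z\subset D\}$ and
\[
U=\int_{D^\circ}\big\{\bar Y(\chi_z)^3-3m\,\var(X(\chi))\,\bar Y(\chi_z)\big\}dz .
\]
Constants here may depend on $\chi$. Write $c_3(g)$ for the joint cumulant of $X(\chi)$, $X(\chi)$ and $X(g)$. As $\partial_1\lambda=0$, we have $\E[\ell_1U]=m|D^\circ|\,\partial_1c_3(\chi)$.

All reduced cumulant measures of $X$ are finite, and those of $Y$ are $m$ times as large. Hence $\E U^2\le Cm^3|D|$. In the cumulant expansion of $\E[W_1U]$, the linear term of $U$ cancels the partitions that have a block consisting of two factors of $\bar Y(\chi_z)^3$. What remains is the partition with one block, which contributes $O(|D|)$ because $\check b_1$ is bounded, and six partitions that pair a factor of $W_1$ with a factor of $U$. By Wiener's lemma, $\check b_1$ is integrable, and so is the function $\beta$ with $\hat\beta=b_1S_\theta=\partial_1S_\theta/S_\theta$. Dominated convergence then gives
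\[
\E[W_1U]=3m|D|\{c_3(\beta*\chi)+o(1)\}+O(|D|).
\]

Now take $\chi=\chi_0(\cdot/s)$ with $\int\chi_0^3=1$, and let $s\to\infty$. A Poisson variable with mean $\alpha$ has third moment $\alpha(1+3\alpha+\alpha^2)$, and $\kappa=\lambda/\alpha$. Therefore
\[
s^{-d}c_3(\chi)\to\lambda(1+3\alpha+\alpha^2),\qquad
s^{-d}c_3(\beta*\chi)\to\frac{\lambda(1+3\alpha+\alpha^2)}{1+\alpha}.
\]
Since $c_3(\chi)$ is a quadratic polynomial in $\alpha$, the first limit can be differentiated. This gives
\[
s^{-d}\{\partial_1c_3(\chi)-3c_3(\beta*\chi)\}\to-\frac{\lambda\alpha(4+\alpha)}{1+\alpha}\ne0 .
\]
Fix a large $s$. Then $|\E[(\ell_1-W_1)U]|$ is at least a positive multiple of $m|D|$ for large $m$ and $D$. The Cauchy--Schwarz inequality and the bound on $\E U^2$ finish the proof.\hfill$\Box$

\section{Proof of Theorem \ref{thm:ex}}\label{app:ex}

In each example, Assumption \ref{a:spec} follows from the formulas in Section \ref{sec:ex}, and the counts have uniformly bounded moments. We verify the remaining conditions.

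\subsection{Neyman--Scott and Hawkes processes}

\emph{A common representation.} In this subsection $n$ denotes a cluster size. We represent $X$ by a Poisson process $\Phi$ of clusters $c=(u,n,\xi_1,\dots,\xi_n)$, with intensity measure $\nu$. The points of $c$ are $x_i=u+\xi_i$. The centres $u$ have constant intensity. The size $n$ is independent of an infinite sequence $(\xi_i)$, and:
\begin{itemize}
\item[(a)] given its predecessors, each $\xi_i$ has a density bounded by $C$;
\item[(b)] $P(n\ge i)\le CP(n=i)$ for all $i\ge0$, and $P(n=1)\ge1/C$.
\end{itemize}
In particular, $n$ has exponential tails. For the Neyman--Scott process this representation is the definition.

For the Hawkes process we use a theorem of Luczak and Winkler (2004), in the form of Lyons et al.\ (2008, Theorem 2.1). It states that Poisson Galton--Watson trees $T_i$, conditioned to have $i$ vertices, can be coupled so that $T_i$ is a rooted subtree of $T_{i+1}$. The law of $T_i$ does not depend on $\alpha$. Number the vertices in order of appearance and give the edges independent displacements with density $q$. Displace the root from $u$ in the same way, which leaves the law of $X$ unchanged. This gives (a). The size probabilities $e^{-\alpha i}(\alpha i)^{i-1}/i!$ have successive ratios at most $\alpha e^{1-\alpha}<1$. Double the intensity of the centres and make half of the clusters empty. Then (b) holds as well.

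By (a), for $i_1<\dots<i_r$, the image of $du\,P(d\xi)$ under $(x_{i_1},\dots,x_{i_r})$ has a bounded Lebesgue density. The Cauchy--Schwarz inequality then gives, for every $a\ge0$,
\begin{equation}\label{eq:tuple}
\Big\|n^a\sum_{i_1<\dots<i_r\le n}\phi(x_{i_1},\dots,x_{i_r})\Big\|_{L^2(\nu)}\le C_{a,r}\|\phi\| .
\end{equation}
The function $\gamma_r$ is the density of the $\nu$-mean number of ordered $r$-tuples of distinct points in a cluster. So the same density bound gives Assumption \ref{a:cum}.

The clusters of size one form a Poisson process $\Pi$, independent of the rest, whose intensity $\lambda_\Pi$ is bounded below. The Mecke formula gives
\[
\lambda_\Pi\ip{\phi}{\E\Delta F(X)}=\cov(\Pi(\phi),F(X)).
\]
This proves Assumption \ref{a:ins} with $m_0=1$.

\emph{The effect of adding a cluster.} Let $\mathcal DF(c)=\E[F(X+c)-F(X)]$, where $X+c$ is $X$ with the points of $c$ added. Let
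\[
\mathcal D_rF(c)=\sum_{i_1<\dots<i_r\le n}\E\Delta_{x_{i_1}}\cdots\Delta_{x_{i_r}}F(X).
\]
These functions vanish unless $c$ meets $D$.

\begin{lemma}\label{lem:cluster}
For $k\ge1$,
\[
\Big\|n^{-k-1}\Big(\mathcal DF-\sum_{r=1}^k\mathcal D_rF\Big)\Big\|_{L^2(\nu)}\le C_k\|\Delta^{k+1}F\|_X ,
\]
where the norm is taken over the clusters that meet $D$.
\end{lemma}
\begin{proof}
Expand $F(X+c)$ as the sum of the iterated differences over all subsets of the points of $c$. Group the subsets with more than $k$ elements by their $k+1$ largest indices. This gives
\[
\mathcal DF(c)-\sum_{r=1}^k\mathcal D_rF(c)=\sum_{i_0<\dots<i_k\le n}\E\Delta_x^{k+1}F(X+c'),
\]
where $x=(x_{i_0},\dots,x_{i_k})$ and $c'=(u,i_0-1,\xi_1,\dots,\xi_{i_0-1})$. Note that $c'$ is itself a cluster.

Let $\mu$ be $n^{-k-1}\nu(dc)$ times counting measure on the index sets. Its image under the map to $(c',x)$ is at most $C\nu(dc')\,dx$. Indeed, $c'$ determines $i_0$, and there are at most $n^k$ choices of the other indices. The vector $x$ has a bounded conditional density by (a), and $P(n\ge i_0)\le CP(n=i_0-1)$ by (b). The image of $\mu$ under the map to $x$ alone is at most $C\,dx$, by the density bound preceding \eqref{eq:tuple}.

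Take $b\in L^2(\nu)$ supported on the clusters that meet $D$, which form a set of finite measure. Then $b\in L^1(\mu)$ and $\|b\|_{L^2(\mu)}\le\|b\|_{L^2(\nu)}$. The image of $b\mu$ has the form $g(c',x)\nu(dc')\,dx$. The two bounds on the images of $\mu$ and the conditional Jensen inequality give
\[
\iint g^2\,d\nu\,dx+\int\Big(\int g\,d\nu\Big)^2dx\le C\|b\|_{L^2(\nu)}^2 .
\]
The left side equals $\E\int w(x)^2dx$, where $w(x)=\sum_{c'\in\Phi}g(c',x)$. By the Mecke formula,
\begin{align*}
\int b\,n^{-k-1}\Big(\mathcal DF-\sum_{r=1}^k\mathcal D_rF\Big)d\nu
&=\iint g(c',x)\,\E\Delta_x^{k+1}F(X+c')\,\nu(dc')\,dx\\
&=\E\int w(x)\Delta_x^{k+1}F(X)\,dx .
\end{align*}
The lemma follows from the Cauchy--Schwarz inequality and duality.
\end{proof}

\emph{Assumptions \ref{a:tay} and \ref{a:high}.} Write $c(\phi)=\sum_i\phi(x_i)$. The Mecke formula gives
\[
\ip{M_1F}{\phi}=\int c(\phi)\,\mathcal DF\,d\nu,\qquad\text{while}\qquad
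\int c(\phi)\,\mathcal D_1F\,d\nu=\ip{\Sigma\phi}{\E\Delta F(X)} .
\]

On the clusters that meet $D$, the measure $\nu$ is differentiable in $\theta$ in total variation, also after weighting by any power of $n$. Write $\partial_j\nu=s_j\nu$. The function $s_j$ is the conditional expectation of a sum of scores: those of the centre intensity, of the size, and of the $n$ displacements. So $\E[s_j^2\mid n]\le C(1+n)^2$. For given displacements, the centres for which the cluster meets $D$ have volume at most $n|D|$. Hence $n^as_j$ has $L^2(\nu)$ norm at most $C_a|D|^{1/2}$ on these clusters. The perturbation formula for Poisson processes with finite intensity measure (Last and Penrose, 2018, Chapter 19) gives
\[
\partial_j\E F(X)=\int s_j\,\mathcal DF\,d\nu,\qquad\text{while}\qquad
\int s_j\,\mathcal D_rF\,d\nu=\frac{\ip{\partial_j\gamma_r}{\E\Delta^rF(X)}}{r!}.
\]
With Lemma \ref{lem:cluster} and \eqref{eq:tuple}, these identities prove Assumption \ref{a:tay}. They also prove Assumption \ref{a:high}, except for the bound on $M_r$ with $r\ge2$.

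For that bound, put $a_t(c)=\prod_i\{1+tg(x_i)\}-1$. The right side of \eqref{eq:appell} equals $e^{-\nu(a_t)}\prod_{c\in\Phi}\{1+a_t(c)\}$. By the Fock space representation (Last and Penrose, 2018, Chapter 18), its inner product with $F(X)$ is
\[
\sum_{s\ge0}\frac1{s!}\int a_t^{\otimes s}\,\mathcal D^{(s)}F\,d\nu^s ,
\]
where $\mathcal D^{(s)}F$ is the mean iterated difference on adding $s$ clusters. Comparing coefficients,
\[
\ip{M_rF}{\phi}=\sum_\pi\int\phi_\pi\,\mathcal D^{(s)}F\,d\nu^s .
\]
Here $\pi$ partitions the $r$ variables into $s$ blocks. The function $\phi_\pi(c_1,\dots,c_s)$ is the sum of $\phi$ as the variables of block $i$ run over distinct points of $c_i$.

Applying \eqref{eq:tuple} in each block gives $\|\phi_\pi\prod_in_i^{k+1}\|_{L^2(\nu^s)}\le C\|\phi\|$. Next write $X$ as a sum of $s$ independent cluster processes with intensity $\nu/s$. Each satisfies Lemma \ref{lem:cluster} and \eqref{eq:tuple}. Tensorizing these gives $\|\mathcal D^{(s)}F\prod_in_i^{-k-1}\|_{L^2(\nu^s)}\le C\tn{F}_1$, with $k'=k(k+1)$. Thus $\|M_rF\|\le C\tn{F}_1$.

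\subsection{Log-Gaussian Cox processes}

The function $\lambda^{-k}\gamma_k$ is the sum, over connected graphs on $k$ vertices, of products of $e^R-1$ along the edges. Bounding each product by one along a spanning tree gives Assumption \ref{a:cum}. Conditioning on $\Lambda$, we have
\[
\ip{\phi}{\E\Delta F(X)}=\E\Big[F(X)\int\frac\phi\Lambda\,(dX-\Lambda\,dx)\Big].
\]
The integral has mean zero and variance $\|\phi\|^2\E\Lambda(0)^{-1}$. So Assumption \ref{a:ins} holds with $m_0=1$.

Let $\mu$ be a sum of at most three point masses with weights in $[0,1]$. Put $\E_\mu G=\E[e^{\Psi(\mu)}G(X)]/\E e^{\Psi(\mu)}$. Then $|\E_\mu G|\le C\{\E G(X)^2\}^{1/2}$. By the Cameron--Martin formula, $\E_\mu$ corresponds to the random intensity $\Lambda e^{R*\mu}$. Differentiating $\E_{t\mu}G$ in $t$, we find
\begin{equation}\label{eq:CM}
\E_\mu G=\E G+\lambda\int_0^1\!\!\int_D(R*\mu)(y)\,e^{t(R*\mu)(y)}\,\E_{t\mu+\delta_y}\Delta_yG\,dy\,dt .
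\end{equation}

The Mecke formula gives $M_1F(x)=\lambda\E_{\delta_x}\Delta_xF+\lambda(\E_{\delta_x}F-\E F)$. Apply \eqref{eq:CM} once to the first term and twice to the second. Since $\lambda^2\int_0^1Re^{tR}dt=\gamma_2$, the first-order terms add up to $\Sigma\E\Delta F$. Let $v(y,z)$ be the $L^2(P)$ norm of $\Delta_y\Delta_zF(X)$. The remainder at $x$ is at most a constant times
\[
\int|R(x-y)|v(x,y)\,dy+\iint|R(x-y)|\{|R(x-z)|+|R(y-z)|\}v(y,z)\,dy\,dz .
\]
By the Cauchy--Schwarz and Young inequalities, its norm in $L^2(dx)$ is at most $C\|v\|$. This proves \eqref{eq:T1}.

The map $\Lambda\mapsto\E[F(X)\mid\Lambda]$ has the bounded derivatives $\E[\Delta^iF(X)\mid\Lambda]$. Gaussian interpolation between two covariances, as in Kahane (1985), therefore gives differentiability and
\[
\partial_j\E F=\partial_j\lambda\int\E_{\delta_x}\Delta_xF\,dx
+\frac{\lambda^2}2\iint(e^R\partial_jR)(x-y)\,\E_{\delta_x+\delta_y}\Delta_x\Delta_yF\,dx\,dy .
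\]
Apply \eqref{eq:CM} twice to the first term and once to the second. The coefficient of $\E\Delta F$ is $\partial_j\lambda$. That of $\E\Delta^2F$ is
\[
\lambda(\partial_j\lambda)(e^R-1)+\tfrac12\lambda^2e^R\partial_jR=\tfrac12\partial_j\gamma_2 .
\]
Each remainder is bounded by an integral over $D^3$ of the $L^2(P)$ norm of a third difference. The weight is a product of two factors $|R|$ or $|\partial_jR|$ that connect the three points. Such a product has norm $O(|D|^{1/2})$ in $L^2(D^3)$. This proves \eqref{eq:T2}.

\subsection{Determinantal point processes}

\begin{lemma}\label{lem:poin}
Suppose that Assumptions \ref{a:spec} and \ref{a:cum} and inequality \eqref{eq:poin} hold. Suppose also that $\theta\mapsto\E F(X)$ is differentiable, with a score $s$ satisfying $\E s_j^2\le C|D|$. Then Assumption \ref{a:tay} holds, and Assumption \ref{a:high} holds for every $k$.
\end{lemma}
\begin{proof}
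By truncation, \eqref{eq:poin} extends to square integrable $F$. Iterating it gives $\E A_r^X(\phi)^2\le C_r\|\phi\|^2$, so that $\|M_rF\|\le C_r\,\sd F(X)$. Let
\[
F_k=F-\E F(X)-\sum_{i=1}^k\frac{A_i^X(\E\Delta^iF(X))}{i!}.
\]
Then $\E\Delta^iF_k(X)=0$ for $0\le i\le k$. Iterating \eqref{eq:poin} again gives $\sd F_k(X)\le C_k\|\Delta^{k+1}F\|_X$. In particular, $\sd F(X)\le C\tn{F}_1$ and $\sd F_1(X)\le C\tn{F}_2$. All the required bounds now follow, because $M_1F-\Sigma\E\Delta F=M_1F_1$ and, by \eqref{eq:diff}, the left side of \eqref{eq:T2} is $|\E[s_jF_2(X)]|$.
\end{proof}

The cumulants of a determinantal process are sums of cyclic products of $K\in L^1\cap L^\infty$. This gives Assumption \ref{a:cum}.

Let $K_D=T(\hat K)$ and $J=K_D(1-K_D)^{-1}$. The kernel of $J$ is continuous, it is smooth in $\theta$, and $K_D\le J\le K_D/c_0$. The density of $X|_D$ with respect to the unit Poisson process is proportional to $\det(J(x,y))_{x,y\in\xi}$ (Macchi, 1975). Let $J_\xi$ be the Schur complement of $J$ at $\xi$. The Papangelou intensity is $r(x,\xi)=J_\xi(x,x)$, and
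\[
r_2(x,y,\xi):=r(x,\xi)\,r(y,\xi+\delta_x)=r(x,\xi)\,r(y,\xi)-J_\xi(x,y)^2 .
\]
Since $0\le J_\xi\le J$, we have $|J_\xi(x,y)|\le C$ and $\int J_\xi(x,y)^2dy\le C$.

The value $r(x,\xi)$ is the minimum of the quadratic form of $J$ over the measures $\mu=\delta_x-\sum_{y\in\xi}v_y\delta_y$. Let $\rho=\min\{1,\mathrm{dist}(x,\xi)\}$. Let $\chi$ be a fixed smooth bump function, rescaled to the ball of radius $\rho$ about $x$, with $\chi(x)=1$. For each such $\mu$,
\[
1=\mu(\chi)^2\le C\int|\hat\mu|^2\hat K\cdot\int\frac{|\hat\chi|^2}{\hat K}\le C\rho^{-a_0}\int|\hat\mu|^2\hat K .
\]
As $J\ge K_D$, it follows that
\begin{equation}\label{eq:small}
r(x,\xi)\ge\rho^{a_0}/C,\qquad P\{r(x,X)<t\}\le Ct^{d/a_0}.
\end{equation}

\emph{The Poincar\'e inequality.} We use the coercivity argument of Kondratiev et al.\ (2013). For bounded $u$, let
\[
\Delta^*u=\sum_{x\in X\cap D}u(x,X-\delta_x)-\int_Dr(x,X)u(x,X)\,dx .
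\]
The Georgii--Nguyen--Zessin formula gives $\E[F\,\Delta^*u]=\E\int ru\,\Delta F$. Taking $F=\Delta^*u$ and using that formula once more,
\begin{equation}\label{eq:iso}
\E(\Delta^*u)^2=\E\int ru^2+\E\iint r_2\,\Delta_yu(x)\,\Delta_xu(y)+\E\iint J_X(x,y)^2u(x)u(y).
\end{equation}
For $u=\Delta F$ the second term is nonnegative, and so is the third, by Schur's product theorem. Hence $\mathcal G=\Delta^*\Delta$ satisfies
\[
\E(\mathcal GF)^2\ge\E[F\,\mathcal GF]=\E\int r(\Delta F)^2 .
\]
Since $r$ is bounded, $\E\{\mathcal GF-X(D)F\}^2\le C_D\E[\{1+X(D)\}F^2]$. By the Kato--Rellich theorem, $\mathcal G$ is essentially self-adjoint on the test functions. The displayed inequality shows that its spectrum avoids $(0,1)$. Its kernel consists of the constants, because $r>0$ almost everywhere. Therefore $\var F(X)\le\E\int r(\Delta F)^2$, which gives \eqref{eq:poin}.

\emph{The score of $X$.} By \eqref{eq:dpp}, $\pm\partial_jK_D\le CK_D$. Hence
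\[
\pm\partial_jJ=\pm(1-K_D)^{-1}(\partial_jK_D)(1-K_D)^{-1}\le CJ .
\]
The description of $r$ as a minimum now shows that $|\partial_j\log r|\le C$. The derivative $s_j$ of the log-density satisfies $\Delta_xs_j=\partial_j\log r(x,\cdot)$. So $s_j$ grows at most linearly in the number of points, which justifies differentiation under the expectation. By \eqref{eq:poin}, $\E s_j^2\le C|D|$. Lemma \ref{lem:poin} gives Assumptions \ref{a:tay} and \ref{a:high}.

\emph{Assumption \ref{a:ins}.} Choose $m_0$ with $(m_0-2)d>4a_0$. The labelled process $(X_1,\dots,X_{m_0})$ is determinantal on $D\times\{1,\dots,m_0\}$ with a block diagonal kernel, so \eqref{eq:iso} applies to it. Let $\varrho(x)=\sum_ir(x,X_i)$. For bounded $\phi$ and $\epsilon>0$, take $u(x,i)=\phi(x)/\{\varrho(x)+\epsilon\}$. With $Z=X_1+\dots+X_{m_0}$,
\[
\E[F(Z)\,\Delta^*u]\to\ip{\phi}{\E\Delta F(Z)}\qquad(\epsilon\to0).
\]
Since $\E\Delta^*u=0$, it suffices to show that $\E(\Delta^*u)^2\le C\|\phi\|^2$.

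Let $\varrho_{il}$ be $\varrho$ with the copies $i$ and $l$ omitted. By \eqref{eq:small} and independence, $\E\varrho_{il}(x)^{-4}\le C$. This bounds the first term of \eqref{eq:iso} by $C\|\phi\|^2$. Adding $y$ to copy $l$ lowers $\varrho(x)$ by $J_{X_l}(x,y)^2/r(y,X_l)$. Also $r_2\le r(x,X_i)r(y,X_l)$ at the pair $(x,i),(y,l)$. So at this pair the other two integrands in \eqref{eq:iso} are bounded in absolute value by
\[
C|\phi(x)\phi(y)|\,J_{X_i}(x,y)^2\,\varrho_{il}(x)^{-2}\varrho_{il}(y)^{-2}.
\]
As $\varrho_{il}$ is independent of $X_i$, the expectation is at most $C|\phi(x)\phi(y)|\,\E J_X(x,y)^2$. Schur's test bounds its integral by $C\|\phi\|^2$. This proves Assumption \ref{a:ins} and completes the proof of Theorem \ref{thm:ex}.\hfill$\Box$

\end{document}
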